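\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbR}{\mathbb R}
\newcommand{\tc}{\mathtt c}
\newcommand{\tf}{\textsc{f}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Oscillatory critical amplitudes and Julia sets]{Oscillatory critical amplitudes and quadratic Julia sets: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free energy of the hierarchical pinning model and the moment generating function of the limit of a supercritical branching process carry the same log-periodic amplitude. For quadratic maps, Costin and Giacomin showed that this amplitude is not constant and tied it to a parametrization of the Julia set. Their proof rests on the general theory of polynomial dynamics. We give a short self-contained one. It starts from the observation that the coefficients of the negative powers in the Laurent series of the inverse B\"ottcher function have one sign and an explicit sum. One clause of the original statement, the analyticity of the amplitude in a strip of half-width $\pi/(2\gamma)$, where $\gamma$ is the critical exponent, turns out to be false for every admissible map. We disprove it, identify the true half-width, and prove all the other assertions, including the bound on the Fourier coefficients that had been deduced from that clause.
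\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The pinning model and its critical amplitude}
When a model is invariant only under a discrete group of changes of scale, its critical power laws may come with a periodic prefactor. Derrida, Itzykson and Luck \cite{DIL} studied this effect on hierarchical lattices and related it to the shape of the Julia set of the renormalization map. Costin and Giacomin \cite{CG} turned the relation into a theorem for the hierarchical pinning model of \cite{DHV}. The aim of this note is to prove their theorem by elementary means, and to correct one of its clauses.

The renormalization map is
\begin{equation}
f(x)\,=\,p_0+p_1x+p_2x^2 ,\qquad p_i\ge 0,\quad p_0+p_1+p_2=1,\quad p_2<1,
\end{equation}
and it is assumed that $w:=f'(1)>1$. Since $w=1+p_2-p_0$, we have $p_2>0$ and $w<2$, so that $\gamma:=\log 2/\log w>1$. With $f_n$ the $n$-th iterate of $f$, the free energy at pinning potential $h\ge0$ is
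\begin{equation}
\tf(h)\,:=\,\lim_{n\to\infty}2^{-n}\log f_n(e^h).
\end{equation}
The critical amplitude is the $\log w$-periodic function $\Omega:\bbR\to(0,\infty)$ for which
\begin{equation}\label{eq:amp}
\tf(h)\,\sim\, h^\gamma\,\Omega(\log h)\qquad\text{as } h\searrow0 .
\end{equation}

\subsection{The branching process and the Harris function}
Let $W_n$ be the size of the $n$-th generation of a Galton--Watson process with $W_0=1$ and offspring law $(p_0,p_1,p_2)$. The generating function of $W_n$ is $f_n$, and the martingale $W_n/w^n$ converges almost surely to a limit $W$. The function $\psi(s):=\bbE[e^{sW}]$ is entire and satisfies
\begin{equation}\label{eq:psi}
\psi(0)=\psi'(0)=1,\qquad \psi(ws)=f(\psi(s)).
\end{equation}
Harris \cite{Harris} found a periodic factor in the growth of $\log\psi$, and by \cite[Proposition~1.2]{CG} this factor is again $\Omega$:
\begin{equation}\label{eq:Harris}
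\log\psi(s)\,\sim\, s^\gamma\,\Omega(\log s)\qquad\text{as } s\to\infty .
\end{equation}
We assume neither \eqref{eq:amp} nor \eqref{eq:Harris}. Both come out of the proof, as does the existence of $\tf$.

\begin{rem}\rm
The facts on $\psi$ up to \eqref{eq:psi} are classical \cite{Harris}, and quickly checked. Let $q(s)=1+s+Cs^2$. For $C$ large, comparison of the second order terms gives $e^s\le q(s)$ and $f(q(s/w))\le q(s)$ on some interval $[0,\delta]$. By induction, $\psi_n(s):=\bbE[e^{sW_n/w^n}]$ is at most $q(s)$ there, because $\psi_{n+1}(ws)=f(\psi_n(s))$. The same identity then gives $\sup_n\psi_n(s)<\infty$ for every $s>0$. Hence $\psi$ is entire, and \eqref{eq:psi} follows by uniform integrability.
\end{rem}

\subsection{B\"ottcher function, Julia set and strip of analyticity}
The B\"ottcher function $\cB(x):=\exp(\tf(\log x))$ is an increasing bijection of $[1,\infty)$, and $\cA$ denotes its inverse. The filled Julia set $K$ consists of the complex numbers with bounded orbit under $f$, and the Julia set is $J:=\partial K$. Logarithms and powers are principal unless otherwise stated. We write
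\begin{equation}
S_r:=\{z\in\bbC:\ |\Im z|<r\},\qquad \tc:=\frac{p_2}{2-w},\qquad g(t):=\psi(t/\tc).
\end{equation}
Thus $g$ is entire, $g(0)=1$, $g'(0)>0$ and $g(wt)=f(g(t))$.

\begin{theorem}\label{th:main}
The function $\cA$ has an extension that is continuous on $\{|z|\ge1\}$ and analytic on $\{|z|>1\}$. There is a non-constant $\log2$-periodic function $\omega$, analytic in $S_{\pi/2}$ and positive on $\bbR$, such that
\begin{equation}\label{eq:main}
\cA(z)\,=\,g\left((\log z)^{1/\gamma}\,\omega(\log\log z)\right)\qquad\text{for } |z|>1 .
\end{equation}
Furthermore:
\begin{enumerate}
\item $J=\{\cA(e^{i\pi t}):\ t\in(-1,1]\}$.
\item The map $x\mapsto x^{1/\gamma}\omega(\log x)$ is a bijection of $(0,\infty)$. Its inverse has the form $x\mapsto x^\gamma\alpha(\log x)$, with $\alpha$ non-constant and $\log w$-periodic, and $\Omega(\cdot)=\tc^\gamma\alpha(\cdot+\log\tc)$.
\item The functions $\alpha$ and $\Omega$ are analytic in $S_{(\pi-\log2)/(2\gamma)}$, and as $n\to\infty$
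\begin{equation}\label{eq:Fourier}
\int_0^{\log w}e^{2\pi inx/\log w}\,\Omega(x)\dd x\,=\,O\big(e^{-n\pi^2}\big).
\end{equation}
In particular the integral is $O(e^{-n\pi^2/\gamma'})$ for every $\gamma'>\gamma$.
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem~1.3]{CG} but one. There, $\alpha$ and $\Omega$ are said to be analytic in the wider strip $S_{\pi/(2\gamma)}$. That clause is false for every $f$ under consideration, and the next result gives its sharp replacement.

\begin{proposition}\label{th:strip}
Let $r>0$. The function $\alpha$, or equivalently $\Omega$, extends analytically to $S_r$ if and only if $\psi(e^\zeta)\notin K$ for all $\zeta\in S_r$. The largest such $r$, call it $\theta$, satisfies
\begin{equation}\label{eq:theta}
\frac{\pi-\log2}{2\gamma}\,\le\,\theta\,<\,\frac{\pi}{2\gamma}.
\end{equation}
\end{proposition}

In other words, $\theta$ is the half-opening of the largest sector around the positive axis that $\psi$ maps outside $K$.

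\begin{rem}\rm
The clause in question comes from the end of the proof of \cite[Lemma~2.1]{CG}, where $s\mapsto s^{1/\gamma}\omega(\log s)$ is inverted on the right half-plane. The inversion makes $\alpha$ analytic on the \emph{image} of $S_{\pi/(2\gamma)}$ under $z\mapsto z+\log\omega(\gamma z)$; see Step~5 below. This image would be $S_{\pi/(2\gamma)}$ if $\omega$ were constant. The value $\pi/(2\gamma)$ also appears, explicitly as a heuristic approximation of the angle, in \cite[Remark~1]{Kutsenko}.
\end{rem}

The proof in \cite{CG} takes \eqref{eq:main} and the non-constancy of $\omega$ from Costin and Huang \cite[Theorem~1]{CH}. Both papers draw on general results for the global properties of $\cA$. B\"ottcher's theorem produces $\cA$ near infinity, and the connectedness of $K$ allows its continuation to $\{|z|>1\}$. Continuity up to the circle comes from hyperbolicity, customarily through the local connectivity of $J$ and Carath\'eodory's theorem \cite[\S\S~9, 17, 19]{Milnor}. Derfel, Grabner and Vogl \cite[Theorems~2.1 and 2.2]{DGV} treat real polynomials of any degree. They obtain the inverse form of \eqref{eq:main} in sectors, including the ``if'' part of Proposition~\ref{th:strip}, and they derive non-constancy from the classification of the Julia sets that are analytic arcs.

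None of these results is used here. A monotone recursion on polynomials with non-negative coefficients produces $\cA$ on the closed set $\{|z|\ge1\}$ at once, and point~(1) follows from the symmetry $z\mapsto-z$. This is the simplification, and it occupies Steps~1 and~2. The recursion is a weighted form of the equation that counts unordered binary trees \cite{Otter}. The first Laurent coefficients are computed in \cite[\S~3]{CG}, but we know of no earlier use of their sign for this purpose.

The remaining steps use known ideas, which we prove in full. The linearization in Step~3 and the natural boundary argument in \S~\ref{sec:strip} are those of \cite{CH}. Step~4 follows \cite{Harris} and \cite[\S~2.1]{CG}. The Fourier bound needs a new proof, since in \cite{CG} it is deduced from the false clause. We get it from the classical length--area principle that an annulus of large modulus contains a round one; compare \cite[Theorem~2.1]{McMullen}.

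\section{Proofs}

\subsection{Proof of Theorem~\ref{th:main}}
Set $b:=w/2\in(1/2,1)$ and $\ell(x):=p_2(x-1)+b$. From $f(1+y)=1+wy+p_2y^2$ we get
\begin{equation}\label{eq:conj}
\ell(f(x))\,=\,\ell(x)^2+b(1-b).
\end{equation}

\medskip
\noindent\emph{Step 1: the series for $\cA$.}
Define polynomials by $U_0:=0$ and
\begin{equation}\label{eq:rec}
U_{k+1}(x)\,:=\,\tfrac12\left(b(1-b)\,x+U_k(x)^2+U_k(x^2)\right).
\end{equation}
By induction they vanish at $0$, and their coefficients are non-negative and non-decreasing in $k$. The sums of the coefficients, $m_k:=U_k(1)$, form the orbit of $0$ under $m\mapsto\frac12(b(1-b)+m^2+m)$. This map is increasing on $[0,\infty)$ and its fixed points are $1-b<b$, so $m_k\nearrow1-b$. By monotone convergence, $U_k$ tends uniformly on $\{|x|\le1\}$ to a series
\begin{equation}\label{eq:U}
U(x)=\sum_{n\ge1}u_nx^n,\qquad u_n\ge0,\qquad\sum_{n\ge1}u_n=1-b .
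\end{equation}
For $|z|\ge1$ put
\begin{equation}\label{eq:a}
a(z)\,:=\,z\left(1-U(z^{-2})\right)\,=\,z-\sum_{n\ge1}u_nz^{1-2n},\qquad \cA(z)\,:=\,\ell^{-1}(a(z)).
\end{equation}
These functions are continuous for $|z|\ge1$ and analytic for $|z|>1$. The limit of \eqref{eq:rec} reads $(1-U(x))^2+b(1-b)x=1-U(x^2)$. With $x=z^{-2}$ this is $a(z)^2+b(1-b)=a(z^2)$, that is,
\begin{equation}\label{eq:Bott}
f(\cA(z))\,=\,\cA(z^2)\qquad\text{for } |z|\ge1 .
\end{equation}
By \eqref{eq:U} and \eqref{eq:a} we have $\cA(1)=1$, $\cA'>0$ on $(1,\infty)$, and $\cA(z)\sim z/p_2$ at infinity. So $\cA$ is an increasing bijection of $[1,\infty)$, and
\begin{equation}\label{eq:F}
\tf(\log\cA(x))\,=\,\lim_{n\to\infty}2^{-n}\log\cA\big(x^{2^n}\big)\,=\,\log x\qquad\text{for } x\ge1 .
\end{equation}
Hence the function defined in \eqref{eq:a} does extend $\cB^{-1}$. We also see that $\tf(h)\sim h$ as $h\to\infty$.

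\medskip
\noindent\emph{Step 2: the Julia set.}
Let $E:=\{|z|>1\}$. We show that $\cA$ maps $E$ bijectively onto $\bbC\setminus K$, and $\partial E$ onto $J$.

Since $f_n(\cA(z))=\cA(z^{2^n})$, we have $\cA(z)\in K$ if and only if $|z|=1$. Since $a$ is odd, the two preimages of $\cA(z^2)$ under $f$ are $\cA(z)$ and $\cA(-z)$. They are distinct, because $|a(z)|\ge b|z|>0$. Finally $\cA$ has a simple pole at infinity, so it is injective near infinity and $\cA(E)$ contains all points of large modulus.

An unbounded orbit therefore enters $\cA(E)$. As $f^{-1}(\cA(E))\subset\cA(E)$, it starts there, and so $\cA(E)=\bbC\setminus K$. This set is open, and its closure is $\cA(\overline E)$ because $\cA$ is continuous on $\overline E$ and tends to infinity at infinity. Thus $J=\cA(\overline E)\cap K=\cA(\partial E)$, which is point~(1).

If $\cA(z)=\cA(\zeta)$ with $z,\zeta\in E$, then $\cA(z^{2^n})=\cA(\zeta^{2^n})$ for all $n$, so $z^{2^n}=\zeta^{2^n}$ for $n$ large. Since $\cA$ separates opposite points, this equality passes from $n$ to $n-1$. Hence $z=\zeta$.

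\medskip
\noindent\emph{Step 3: the function $\omega$.}
On $\bbH:=\{\Re s>0\}$ let $\Phi(s):=\cA(e^s)$. Then $\Phi(2s)=f(\Phi(s))$, and $\Phi(s)\to1$ as $s\to0$. Let $g^{-1}$ be the local inverse of $g$ with $g^{-1}(1)=0$, and set $\beta(s):=g^{-1}(\Phi(s))$ for small $s\in\bbH$. The small numbers $w\beta(s)$ and $\beta(2s)$ have the same image $f(\Phi(s))$ under $g$, so
\begin{equation}\label{eq:beta}
\beta(2s)\,=\,w\beta(s).
\end{equation}
This relation extends $\beta$ analytically to $\bbH$, and $\Phi=g\circ\beta$ throughout $\bbH$ by the identity theorem. Since $2^{1/\gamma}=w$, the function
\begin{equation}
\omega(z)\,:=\,e^{-z/\gamma}\beta(e^z),\qquad z\in S_{\pi/2},
\end{equation}
is analytic and $\log2$-periodic. The identity $\Phi=g\circ\beta$ at $s=\log z$ is \eqref{eq:main}.

On $(0,\infty)$ we have $\Phi>1$ and $\Phi'>0$, while $g$ is real on $\bbR$ with $g'(0)>0$. So $\beta(s)>0$ and $\beta'(s)>0$ for small $s>0$, and then for all $s>0$ by \eqref{eq:beta}. In particular $\omega>0$ on $\bbR$.

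If $\omega$ were equal to a constant $C>0$, then $\Phi(s)=g(Cs^{1/\gamma})$. As $\gamma>1$, the derivative $\Phi'$ would be unbounded near $0$ and bounded near $2\pi i$. This is impossible, since $\Phi$ is $2\pi i$-periodic.

\medskip
\noindent\emph{Step 4: the functions $\alpha$ and $\Omega$.}
By Step~3 and \eqref{eq:beta}, $\beta(x)=x^{1/\gamma}\omega(\log x)$ is an increasing bijection of $(0,\infty)$, and $\beta^{-1}(wt)=2\beta^{-1}(t)$. So $\alpha(x):=e^{-\gamma x}\beta^{-1}(e^x)$ is positive, continuous and $\log w$-periodic. It is not constant, since otherwise $\omega$ would be. Taking $x=\exp(\beta^{-1}(\tc s))$ in \eqref{eq:F} gives
\begin{equation}
\tf(\log\psi(s))\,=\,\beta^{-1}(\tc s)\,=\,s^\gamma\,\tc^\gamma\alpha(\log s+\log\tc)\qquad\text{for } s>0 .
\end{equation}
As $s\to\infty$ the left-hand side is equivalent to $\log\psi(s)$. As $s\searrow0$ we have $h:=\log\psi(s)\sim s$, and $\log\alpha$ is uniformly continuous. Thus \eqref{eq:Harris} and \eqref{eq:amp} both hold with $\Omega(\cdot)=\tc^\gamma\alpha(\cdot+\log\tc)$. Either relation determines the periodic function $\Omega$, so point~(2) is proven.

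\medskip
\noindent\emph{Step 5: the strip and the Fourier coefficients.}
The function $\beta$ has no zero in $\bbH$, because $g(0)=1\in K$ while $\Phi$ avoids $K$. It is also injective. Indeed, if $\beta(s)=\beta(s')$, then $\Phi(2^{-n}s)=\Phi(2^{-n}s')$ for all $n$ by \eqref{eq:beta}, and for $n$ large Step~2 gives $s=s'$.

Set $T:=\log w$ and $\sigma:=\pi/(2\gamma)$. Choosing the branch that is real on $\bbR$, we obtain an injective analytic map
\begin{equation}
\chi(z)\,:=\,\log\beta(e^{\gamma z})\,=\,z+\log\omega(\gamma z),\qquad z\in S_\sigma ,
\end{equation}
with $\chi(z+T)=\chi(z)+T$. The definition of $\alpha$ can be rewritten as
\begin{equation}\label{eq:alphachi}
\alpha(\zeta)\,=\,\exp\left(\gamma\left(\chi^{-1}(\zeta)-\zeta\right)\right),
\end{equation}
and this formula continues $\alpha$ analytically to $\chi(S_\sigma)$.

\begin{lemma}\label{th:area}
The domain $\chi(S_\sigma)$ contains $S_{\sigma-T/2}$.
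\end{lemma}

\begin{proof}
The map $\chi$ is injective and sends $\bbR$ onto $\bbR$ with positive derivative, so $v:=\Im\chi$ is positive on the upper half of $S_\sigma$. For $0<y<\sigma$ let $\mu(y):=\min_xv(x+iy)>0$. Since $\chi(z)-z$ is bounded on $\overline{S_y}$, the boundary of $\chi(S_y)$ lies on the two mirror curves $\chi(\bbR\pm iy)$. The connected set $S_{\mu(y)}$ avoids these curves and meets $\chi(S_y)$, so it is contained in $\chi(S_y)$. It therefore suffices to show that $\mu:=\sup_y\mu(y)\ge\sigma-T/2$, and we may assume $\mu<\infty$.

Let $Q$ be the part of the rectangle $\{0<\Re z<T,\ 0<\Im z<\sigma\}$ on which $v\le\mu+T/2$. For every $y\in(0,\sigma)$,
\begin{equation}
\int_0^T\mathbf 1_Q(x+iy)\,|\chi'(x+iy)|\dd x\,\ge\,T .
\end{equation}
If the whole segment lies in $Q$, this holds because $\chi(T+iy)-\chi(iy)=T$. Otherwise it holds because the periodic function $v(\cdot+iy)$ crosses the interval $[\mu,\mu+T/2]$ both upward and downward in each period.

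On the other hand, $\chi(Q)$ lies in $\{0<\Im\zeta\le\mu+T/2\}$, and its translates by multiples of $T$ are pairwise disjoint. So its area is at most $T(\mu+T/2)$. By the Cauchy--Schwarz inequality,
\[
(T\sigma)^2\,\le\,\Big(\iint_Q|\chi'|\Big)^2\,\le\,T\sigma\iint_Q|\chi'|^2\,\le\,T^2\sigma\,(\mu+T/2).\qedhere
\]
\end{proof}

Thus $\alpha$ and $\Omega$ are analytic in the strip of half-width $\sigma-T/2=(\pi-\log2)/(2\gamma)$. This exceeds $\pi T/2=\pi\log2/(2\gamma)$, because $(\pi+1)\log2<\pi$. By periodicity we may move the segment of integration in \eqref{eq:Fourier} to height $\pi T/2$, where the exponential has modulus $e^{-n\pi^2}$. This gives point~(3) and completes the proof of Theorem~\ref{th:main}.
\qed

\subsection{Proof of Proposition~\ref{th:strip}}\label{sec:strip}
For real $\zeta$ set $\Lambda(\zeta):=e^{\gamma\zeta}\alpha(\zeta)=\beta^{-1}(e^\zeta)>0$. Then
\begin{equation}\label{eq:Lambda}
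\Lambda(\zeta+T)=2\Lambda(\zeta)\qquad\text{and}\qquad\Phi(\Lambda(\zeta))=g(e^\zeta).
\end{equation}
Continuing $\alpha$ is the same as continuing $\Lambda$, and the condition in the statement says that $g(e^\zeta)\notin K$ on $S_r$. If it holds, then by Step~2 the function $\cA^{-1}(g(e^\zeta))$ is analytic and has no zero in $S_r$. A branch of its logarithm continues $\Lambda$.

For the converse, we first note that $\Phi$ cannot be continued analytically across any point of $i\bbR$. The set of points across which it can is open in $i\bbR$, and it is stable under $s\mapsto2s$ and $s\mapsto s\pm2\pi i$. If it were not empty, it would contain an interval longer than $2\pi$, and hence the origin. But $\Phi(s)-1=g(\beta(s))-1$ is of exact order $s^{1/\gamma}$ as $s\searrow0$, with $0<1/\gamma<1$.

Suppose now that $\Lambda$ is analytic in $S_r$. We claim that $\Re\Lambda>0$ there. The sign of $\Re\Lambda$ is $T$-periodic, so by compactness there is a largest $\rho\in(0,r]$ such that $\Re\Lambda>0$ on $S_\rho$. The identities \eqref{eq:Lambda} persist on $S_\rho$. If $\rho<r$, compactness also gives a point $\zeta_0\in\partial S_\rho$ with $\Lambda(\zeta_0)\in i\bbR$. We have $\Lambda'(\zeta_0)\ne0$, since otherwise $\Re\Lambda$ would take negative values in every half-disc centered at $\zeta_0$. So $\Lambda$ has a local inverse on a disc $D$ centered at $\Lambda(\zeta_0)$, and $g\circ\exp\circ\,\Lambda^{-1}$ is analytic in $D$. By \eqref{eq:Lambda} it agrees with $\Phi$ on a non-empty open subset of $D\cap\bbH$, hence on all of $D\cap\bbH$. This continues $\Phi$ across $\Lambda(\zeta_0)$, which is impossible. Therefore $\rho=r$, and $g(e^\zeta)=\Phi(\Lambda(\zeta))\notin K$ on $S_r$.

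The lower bound in \eqref{eq:theta} is Theorem~\ref{th:main}(3). For the upper bound, suppose that $\alpha$ is analytic in $S_{\pi/(2\gamma)}$. By the claim,
\begin{equation}
M(s)\,:=\,\Lambda\left(\gamma^{-1}\log s\right)\,=\,s\,\alpha\left(\gamma^{-1}\log s\right)
\end{equation}
is an analytic map of $\bbH$ into itself. The Schwarz--Pick inequality $|M'(s)|\le\Re M(s)/\Re s$ shows that $M(s)/s$ is non-increasing on $(0,\infty)$. So $\alpha$ is monotone and periodic, hence constant. This contradicts Theorem~\ref{th:main}(2).
\qed

\section{On quantitative estimates}
The construction also yields two explicit bounds. Neither is needed above.

\subsection{Approximating $\cA$}
Let $\cA_k$ be defined as in \eqref{eq:a}, with $U_k$ in place of $U$. The coefficients of $U-U_k$ are non-negative, with sum $\varepsilon_k:=1-b-m_k$. The recursion for $m_k$ gives $\varepsilon_{k+1}=\frac12(2-b+m_k)\varepsilon_k\le\frac12(3-w)\varepsilon_k$. Hence
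\begin{equation}
\sup_{|z|\ge1}|\cA(z)-\cA_k(z)|\,=\,\frac{\varepsilon_k}{p_2}\,\le\,\frac{2-w}{2p_2}\Big(\frac{3-w}2\Big)^k .
\end{equation}
On the unit circle, this approximates the whole Julia set by trigonometric polynomials, with a known error.

\subsection{Estimating the oscillation of $\Omega$}
Numerically $\Omega$ is almost constant \cite{BN,CG}. The idea of explaining near-constancy by the fast decay of Fourier coefficients goes back at least to \cite{Dubuc,BB}, and here it gives a bound that is uniform in $f$. Write $\chi(z)-z=\sum_nd_ne^{2\pi inz/T}$, with $d_{-n}=\overline{d_n}$. For $0<y<\sigma$, the positive function $\Im\chi(\cdot+iy)$ has mean $y$, and its $n$-th Fourier coefficient is $id_n\sinh(2\pi ny/T)$ for $n\ne0$. So $|d_n|\sinh(2\pi ny/T)\le y$ for $n\ge1$. By \eqref{eq:alphachi} we have $\log\alpha(\chi(x))=-\gamma(\chi(x)-x)$ on $\bbR$. Letting $y\nearrow\sigma$, we conclude that
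\begin{equation}
\log\frac{\max_\bbR\Omega}{\min_\bbR\Omega}\,\le\,4\gamma\sum_{n\ge1}|d_n|\,\le\,\sum_{n\ge1}\frac{2\pi}{\sinh(n\pi^2/\log2)}\,<\,10^{-5}.
\end{equation}

\end{document}
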